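\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}[1]{\medskip\noindent\textbf{#1}.\ }{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Full Caution and Iterated Admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandenburger, Friedenberg and Keisler (2008) proved that rationality and common assumption of rationality (RCAR) is impossible in belief-complete, continuous type structures. We determine what this impossibility rests on. If lexicographic beliefs may be indexed by any countable order, then RCAR, with assumption defined by dominance, characterizes iterated admissibility in \emph{every} belief-complete structure. Players remain fully cautious, and terminality is not needed. The resulting preferences are incomplete, and there is no measurable remedy: in a rich, continuous structure, no complete, transitive and measurable preference, lexicographic or not, is consistent with RCAR. If any one of continuity, completeness of preferences and measurability is dropped, a single structure yields iterated admissibility for all payoff functions. In particular, this can be done within the original model of Brandenburger, Friedenberg and Keisler.
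\end{abstract}

\section{Introduction}

Iterated admissibility (henceforth IA) removes all weakly dominated strategies, round after round. It is hard to justify because it asks a player both to rule nothing out and to rely on the rationality of the others (Samuelson 1992).

Brandenburger, Friedenberg and Keisler (2008, henceforth BFK) reconciled these demands using the \emph{lexicographic probability systems} (LPS's) of Blume et al.\ (1991). Their rational players are fully cautious: they regard every non-empty open set of strategies \emph{and types} as possible. A player \emph{assumes} an event if every open part of it takes priority over its complement. In a type structure that contains all beliefs, rationality and $m$th-order assumption of rationality yield $m+1$ rounds of IA. One would expect \emph{rationality and common assumption of rationality} (RCAR) to yield IA itself. BFK showed that, if the structure is also continuous, RCAR holds at no state.

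Later work recovered IA by giving something up. Keisler and Lee (2023) use a discontinuous structure built for the game at hand. Yang (2015) and Catonini and De Vito (2023) ask for caution about strategies only. Lee (2016) uses belief hierarchies that are not types. This leaves a basic question open. Is BFK's impossibility a limit on what fully cautious players can think, or only a limit of finite LPS's?

\paragraph{Contribution}
We answer this question in a model that allows arbitrary preferences. A player assumes an event if dominance on that event settles her ranking of acts. This is a version of a definition of Dekel et al.\ (2016). For finite LPS's it is the cautious belief of Catonini and De Vito, with caution extended to all open sets.

First, common assumption is compatible with full caution. Let LPS's be indexed by arbitrary countable linear orders. Then RCAR characterizes IA in every belief-complete type structure, whatever its topology (Theorem \ref{T1}). The reasoning can be continued through all countable ordinals. It closes on a set of states at which players assume that very set, and this set still projects onto IA. Thus belief-completeness alone produces self-referential beliefs. For finite LPS's it does not, even if caution concerns strategies only (Catonini and De Vito 2023, Theorem 5).

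Second, this has a cost that no other decision theory avoids. Consider any continuous structure that contains the finite LPS's, and let its other types have arbitrary preorders as preferences. In a nontrivial game, a type consistent with RCAR cannot have preferences that are both complete and measurable (Theorem \ref{T2}). If they are measurable, she fails to rank almost every pair of bets on how deeply the others reason. No independence axiom or representation is imposed on this type. BFK's theorem is the special case in which all types are finite LPS's.

Third, none of the three conditions can be omitted. One compact, continuous structure yields IA for all payoff functions. Its preferences can be taken to be measurable or, using an ultrafilter, to be complete (Theorem \ref{T3}). Without continuity, finite LPS's suffice. The canonical structure of finite LPS's has one compact metrizable topology under which RCAR, in BFK's own sense, characterizes IA for all payoff functions at once (Theorem \ref{T4}).

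\paragraph{Related literature}
The closest antecedent of Theorem \ref{T1} is Lee (2016). The idea that RCAR needs lexicographic beliefs of unbounded length is his. He works in one space of hierarchies, and the hierarchies he needs are not represented by types. Here each player has a single belief over the strategies and types of the others, and the result covers all belief-complete structures. That belief-completeness can be too weak was discovered by Friedenberg and Keisler (2021) for ordinary probabilities. Lexicographic orders with general index sets go back to Hausner (1954), and Halpern (2010) studies well-ordered infinite LPS's.

The closest antecedent of Theorem \ref{T4} is Keisler and Lee (2023), who first obtained RCAR in a belief-complete structure and identified the role of the topology. The game-independent condition in Keisler and Lee (2011) requires an extension of BFK's framework. Theorem \ref{T4} stays within that framework.

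Two ideas come from descriptive set theory. Lemma \ref{L2} adapts the boundedness argument for inductive definitions (see Cenzer and Mauldin 1980). Lemma \ref{L3} is a form of the known fact that the anti-lexicographic order has no Borel linearization (Kanovei 1998). What is new in Theorem \ref{T2} is that RCAR forces this order into a player's preferences. We prove both lemmas in full. Section \ref{S6} comments on other work.

\paragraph{Structure of the paper}
Section \ref{S2} recalls IA. Section \ref{S3} introduces beliefs and type structures, and Section \ref{S4} defines assumption and rationality. Section \ref{S5} contains the main results, which Section \ref{S6} discusses. Appendix A treats the preference basis of assumption. Appendix B contains the remaining proofs.

\section{Iterated admissibility}\label{S2}

Fix a finite set of players $I$ with $|I|\geq2$, and finite strategy sets $S_i$ with $|S_i|\geq2$. As usual, $S:=\prod_iS_i$, and the subscript $-i$ denotes the product over $j\neq i$. A \textbf{game} is a profile of payoff functions $\pi_i:S\to(0,1)$, extended to probability measures by expectation. The range is only a normalization. A game is \textbf{nontrivial} if some player's payoff depends on her own strategy.

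\begin{definition}
Let $S_i^0:=S_i$. Let $S_i^{m+1}$ consist of those $s_i\in S_i^m$ for which no mixture $\sigma_i$ over $S_i^m$ satisfies $\pi_i(\sigma_i,s_{-i})\geq\pi_i(s_i,s_{-i})$ for all $s_{-i}\in S_{-i}^m$, with at least one strict inequality. The strategies in $S_i^\infty:=\bigcap_mS_i^m$ are \textbf{iteratively admissible}.
\end{definition}

These sets are non-empty, and $S_i^m=S_i^\infty$ for $m\geq M:=\sum_i|S_i|$. For infinite ordinals $\alpha$, put $S_i^\alpha:=S_i^\infty$.

\begin{remark}[Pearce 1984, Lemma 4; BFK, Lemma E.1]\label{R1}
For every $s_i\in S_i^{m+1}$ there is a probability measure $\lambda^m_{s_i}$ with support $S_{-i}^m$ such that $s_i$ maximizes $\pi_i(\cdot,\lambda^m_{s_i})$ over $S_i$.
\end{remark}

Given a game, we fix such measures, taking $\lambda^\alpha_{s_i}:=\lambda^M_{s_i}$ for all ordinals $\alpha\geq M$.

\section{Lexicographic beliefs and type structures}\label{S3}

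\subsection{Lexicographic probability systems}

A \textbf{space} is a standard Borel space together with a second-countable topology whose open sets are measurable. Measurable sets are called \emph{events}. The space is \emph{Polish} if its topology is Polish and generates its events. This is the leading case. Finite strategy sets are discrete, and products carry the product topology and $\sigma$-field. The set $\M(\Omega)$ of probability measures on $\Omega$ carries the usual $\sigma$-field and, if $\Omega$ is Polish, the weak* topology. An \textbf{act} is a measurable function $f:\Omega\to[0,1]$, with values in utils. The indicator $\one_E$ is the \emph{bet} on $E$.

Let $L$ be a non-empty countable linear order. For $v\in\mathbb{R}^L$, write $v>_L0$ if
\[
\text{there is }p\in L\text{ such that }v_p>0\text{ and }v_q\geq0\text{ for all }q<p.
\]
These vectors form a convex cone that does not contain $0$. The cone contains every non-negative, non-zero vector, and it is closed under adding non-negative vectors.

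\begin{definition}
An \textbf{LPS} on $\Omega$ is a family $\bar\mu=(\mu^q)_{q\in L}$ in $\M(\Omega)$. It induces the preorder under which $f\succsim^{\bar\mu}g$ if the vector $\left(\int(f-g)\,d\mu^q\right)_{q\in L}$ is zero or is $>_L0$.
\end{definition}

The second case is strict preference. We list measures from left to right in decreasing priority. If $L$ is finite, $\succsim^{\bar\mu}$ is the usual complete lexicographic preference. A finite LPS with mutually singular measures is an \textbf{LCPS}.

\begin{example}
On the discrete space $\{0,1,2,\dots\}$, take $\bar\mu=(\dots,\delta_2,\delta_1,\delta_0)$. Each point is infinitely more likely than all smaller points together. The bets on the even and on the odd numbers are not comparable.\hfill$\blacklozenge$
\end{example}

Repetitions are harmless: if $h:L'\to L$ is a weakly increasing surjection, then $(\mu^{h(q)})_{q\in L'}$ induces the same preorder as $\bar\mu$. Every $L$ is such an image of $\Q$, because the lexicographic product $L\times\Q$ is isomorphic to $\Q$. In the same way, every $L$ with a least element is an image of $\Q_+:=\Q\cap[0,\infty)$.

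A measure is \textbf{discrete with carrier} $D$ if $D$ is countable, has probability one, and consists of atoms.

\subsection{Type structures}

\begin{definition}
A \textbf{type structure} specifies, for each $i$, a space $T_i$ of types and, for each $t_i\in T_i$, a preorder $\succsim_{t_i}$ on the acts on $\Omega_i:=X_{-i}$, where $X_j:=S_j\times T_j$. An LPS $\bar\mu$ \textbf{represents} $t_i$ if $\succsim_{t_i}$ equals $\succsim^{\bar\mu}$.

The structure is $L$-\textbf{indexed} if it comes with measurable \textbf{belief maps} $\beta_i:T_i\to\M(\Omega_i)^L$ such that $\beta_i(t_i)$ represents $t_i$. It is \textbf{finite-length} if the same holds with $\bigcup_{n\geq1}\M(\Omega_i)^n$ in place of $\M(\Omega_i)^L$. In either case it is \textbf{belief-complete} if each $\beta_i$ is onto.
\end{definition}

A type structure does not mention payoffs. In a belief-complete $\Q$-indexed structure, every LPS represents some type. Such structures exist on any uncountable spaces $T_i$, by the Borel isomorphism theorem.

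\begin{definition}
A type structure is \textbf{rich} if, for each $i$:
\begin{description}
\item[(a)] some type is indifferent between the zero act and the bet on some non-empty open set;
\item[(b)] every finite LPS of discrete measures whose carriers are pairwise disjoint and have dense union represents some type.
\end{description}
It is \textbf{continuous} if its type spaces are Polish and the following holds. Whenever $f$, $g$ and $g+\varepsilon$ are continuous acts, $\varepsilon>0$ and $f\succsim_{t_i}g+\varepsilon$, we have $f\succ_{t_i'}g$ for all $t_i'$ in a neighborhood of $t_i$.
\end{definition}

Belief-complete structures that are finite-length, $\Q$-indexed or $\Q_+$-indexed are rich. So are BFK's complete structures, which contain all full-support LCPS's and some other LCPS. A finite-length or $\Q_+$-indexed structure with Polish type spaces and continuous belief maps is continuous. Indeed, $f\succsim_{t_i}g+\varepsilon$ implies that $f-g$ has expectation at least $\varepsilon$ under the first measure of $t_i$, and hence positive expectation under the first measure of nearby types.

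\begin{remark}\label{R2}
Let $E\subseteq\Omega_i$ be any set, and let $\lambda\in\M(S_{-i})$ have support $\Proj_{S_{-i}}E$. There is a discrete measure with marginal $\lambda$ whose carrier is a dense subset of $E$ and contains any one prescribed point of $E$. We call it a \textbf{spread} of $\lambda$ over $E$.
\end{remark}

To see this, take a countable dense subset of $E$ containing the point. The cylinders $\{s_{-i}\}\times T_{-i}$ are open, so this subset meets every cylinder that $E$ meets. Divide the mass $\lambda(s_{-i})$ among its points in that cylinder.

\section{Cautiousness and assumption}\label{S4}

\subsection{Assumption}

A \textbf{part} of a set $E\subseteq\Omega_i$ is a non-empty set $E\cap U$ with $U$ open. An act $f$ \textbf{dominates} $g$ \textbf{on} $E$ if $f\geq g$ on $E$ and, for some $\varepsilon>0$, $f\geq g+\varepsilon$ on some part of $E$.

\begin{definition}\label{DA}
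A type $t_i$ \textbf{assumes} $E$ if $E\neq\emptyset$ and $f\succ_{t_i}g$ whenever $f$ dominates $g$ on $E$.
\end{definition}

This definition makes sense for any preorder, and $E$ need not be measurable.

\begin{proposition}\label{P1}
\begin{enumerate}
\item If $t_i$ assumes $E$, and $E$ is a dense subset of $F$, then $t_i$ assumes $F$.
\item If $t_i$ assumes $E$ and $f$ vanishes on $E$, then $c\succ_{t_i}f$ for every constant $c\in(0,1]$. Hence a type represented by an LPS whose first measure has an atom outside $E$ does not assume $E$.
\item Let $\bar\mu$ represent $t_i$, let $E$ be a non-empty event, and fix a countable base of $\Omega_i$. Then $t_i$ assumes $E$ if and only if, for every basic $U$ that meets $E$ and every $n\geq1$,
\begin{equation}\label{crit}
\bigl(\mu^q(U\cap E)-n\,\mu^q(\Omega_i\setminus E)\bigr)_{q\in L}>_L0.
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Appendix A. Condition (\ref{crit}) says that each part of $E$ is infinitely more likely than the complement of $E$, in the sense of Lo (1999). If type spaces carry the trivial topology, parts are determined by strategies alone, and we recover cautious belief. With Polish type spaces, the parts are those of BFK.

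BFK's own notion is stronger. To cover it, say that $\bar\mu$ \textbf{separates} a non-empty set $E$ if there is an initial segment $J$ of $L$ such that:
\begin{description}
\item[(i)] for $q\in J$, $\mu^q$ gives probability one to an event contained in $E$;
\item[(ii)] for $q\notin J$, $\mu^q$ gives probability one to an event disjoint from $E$;
\item[(iii)] every open set that meets $E$ has positive probability under some $\mu^q$ with $q\in J$.
\end{description}
For events and full-support LCPS's, these are BFK's conditions for assumption. A \textbf{notion of assumption} is any rule $\mathsf{N}$ specifying which types $\mathsf{N}$-assume which sets, such that:
\begin{description}
\item[(A1)] if $t_i$ $\mathsf{N}$-assumes $E$, then $t_i$ assumes $E$ in the sense of Definition \ref{DA};
\item[(A2)] if $t_i$ is represented by an LPS that separates $E$, then $t_i$ $\mathsf{N}$-assumes $E$.
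\end{description}

\begin{proposition}\label{P2}
Definition \ref{DA} and BFK's preference-based definition both satisfy (A1) and (A2).
\end{proposition}

Appendix A recalls BFK's definition and gives the proof. Unless a result refers to ``every notion of assumption,'' it refers to Definition \ref{DA}.

\subsection{Rationality and common assumption}

Fix a game, and identify a mixed strategy $\sigma_i$ with the act $(s_{-i},t_{-i})\mapsto\pi_i(\sigma_i,s_{-i})$. Strategy $s_i$ is \textbf{optimal} for $t_i$ if $s_i\succsim_{t_i}\sigma_i$ for all $\sigma_i$. This holds if $s_i$ is a best reply to the marginal of every measure in an LPS representing $t_i$. Type $t_i$ is \textbf{cautious} if it assumes $\Omega_i$. For an LPS, this means that each non-empty open set has positive probability under some component. A pair $(s_i,t_i)$ is \textbf{rational} if $t_i$ is cautious and $s_i$ is optimal for it.

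Let $R_i^0:=X_i$. For countable ordinals $\alpha\geq1$, let
\[
R_i^\alpha:=\{(s_i,t_i):\ s_i\text{ is optimal for }t_i,\text{ and }t_i\text{ assumes }R_{-i}^\gamma\text{ for all }\gamma<\alpha\}.
\]
Thus $R_i^1$ is the set of rational pairs, and $\prod_iR_i^\omega=\bigcap_m\prod_iR_i^m$ is \textbf{RCAR}. We also write
\[
R_i^*:=\bigcap_{\alpha<\omega_1}R_i^\alpha,\qquad\qquad\Lambda_i^m:=R_{-i}^m\setminus R_{-i}^{m+1}\subseteq\Omega_i.
\]
Under another notion of assumption, all these definitions are read with that notion.

\section{Epistemic analysis}\label{S5}

\subsection{IA in every belief-complete structure}

\begin{theorem}\label{T1}
Fix a belief-complete $\Q$-indexed type structure and a game. For each $i$:
\begin{description}
\item[(i)] $\Proj_{S_i}R_i^\alpha=S_i^\alpha$ for every countable ordinal $\alpha$. In particular, RCAR characterizes IA.
\item[(ii)] $\Proj_{S_i}R_i^*=S_i^\infty$, and $t_i$ assumes $R_{-i}^*$ whenever $(s_i,t_i)\in R_i^*$.
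\item[(iii)] Under every notion of assumption, $\emptyset\neq\Proj_{S_i}R_i^\omega\subseteq S_i^\infty$.
\end{description}
\end{theorem}

Part (ii) answers a natural objection. Under an infinite LPS, a player can assume each $R_{-i}^m$ while regarding their intersection as null. Part (ii) shows that IA does not depend on such players: every iteratively admissible strategy is also chosen by a type that assumes the entire condition it satisfies.

We need two lemmas, both proved in Appendix B. The first extends BFK's analysis of finite orders to arbitrary preferences.

\begin{lemma}\label{L1}
Fix a rich type structure, a game and any notion of assumption. For each $i$ and finite $m$:
\begin{description}
\item[(a)] $\Proj_{S_i}R_i^m=\Proj_{S_i}(R_i^m\setminus R_i^{m+1})=S_i^m$, and hence $\Proj_{S_{-i}}\Lambda_i^m=S_{-i}^m$;
\item[(b)] for each $y\in R_{-i}^m$ there is $(s_i,t_i)\in R_i^{m+1}$ such that $t_i$ is represented by a finite LPS whose first measure has an atom at $y$.
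\end{description}
\end{lemma}

The second takes the place of terminality.

\begin{lemma}\label{L2}
Fix a $\Q$-indexed type structure and a game such that $R_i^\alpha\neq\emptyset$ for all $i$ and all countable $\alpha$. There is a countable $\alpha_0\geq\omega$ such that each $R_i^*$ is dense in $R_i^{\alpha_0}$. Moreover, $t_i$ assumes $R_{-i}^*$ whenever $(s_i,t_i)\in R_i^*$.
\end{lemma}

\begin{pf}{Proof of Theorem \ref{T1}}
\textbf{Part (i)}: Lemma \ref{L1} covers finite $\alpha$, and it gives $\Proj_{S_i}R_i^\alpha\subseteq S_i^\infty$ for infinite $\alpha$. Let $\alpha$ be infinite, suppose the claim holds below $\alpha$, and fix $s_i\in S_i^\infty$. For each $\gamma<\alpha$, let $\nu^\gamma$ be a spread of $\lambda_{s_i}^\gamma$ over $R_{-i}^\gamma$. Order these measures so that larger $\gamma$ has higher priority. By belief-completeness, this LPS represents a type $t_i$, and $s_i$ is optimal for it. Suppose that $f$ dominates $g$ on $R_{-i}^\gamma$. Then $\int(f-g)\,d\nu^\delta\geq0$ for $\gamma\leq\delta<\alpha$, with strict inequality for $\delta=\gamma$. So $t_i$ assumes each $R_{-i}^\gamma$, and $(s_i,t_i)\in R_i^\alpha$.

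\textbf{Part (ii)}: By Part (i), Lemma \ref{L2} applies. The sets $\{s_i\}\times T_i$ are open, so density gives $\Proj_{S_i}R_i^*=\Proj_{S_i}R_i^{\alpha_0}=S_i^\infty$.

\textbf{Part (iii)}: The inclusion follows from Lemma \ref{L1}. Suppose that $R_j^\omega=\emptyset$ for some $j$. For each $i$, $s_i\in S_i^\infty$ and finite $k$, let $\nu_{s_i}^k$ be a spread of $\lambda_{s_i}^k$ over $\Lambda_i^k$. If $i\neq j$, then $R_{-i}^m=\bigcup_{k\geq m}\Lambda_i^k$, so $(\dots,\nu^1_{s_i},\nu^0_{s_i})$ separates every $R_{-i}^m$. By (A2), $\Proj_{S_i}R_i^\omega=S_i^\infty$ for all $i\neq j$. Now fix $s_j\in S_j^\infty$. By what we just proved, there is a spread $\kappa$ of $\lambda^M_{s_j}$ over $R_{-j}^\omega$. Then $(\kappa,\dots,\nu^1_{s_j},\nu^0_{s_j})$ separates every $R_{-j}^m$. Hence $R_j^\omega\neq\emptyset$, a contradiction.
\end{pf}

\subsection{An impossibility for arbitrary preferences}

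Let $D_1,D_2,\dots$ be pairwise disjoint events. For $a\in\{0,1\}^{\N}$, let $f_a$ be the bet on $\bigcup\{D_k:a_k=1\}$. Give $\{0,1\}^{\N}$ the fair-coin measure. A preference is \textbf{measurable} if, for every such sequence of events, the set $\{(a,b):f_a\succsim f_b\}$ is measurable for the completed product measure.

This is a weak requirement. The map $a\mapsto\int f_a\,d\mu$ is continuous for each probability measure $\mu$. So every LPS induces a measurable preference. So does any utility, or lexicographic list of utilities, that is a Borel function of $a$, such as maxmin expected utility over an arbitrary set of probability measures.

\begin{theorem}\label{T2}
Fix a rich, continuous type structure, a nontrivial game and any notion of assumption. For each $i$ there are pairwise disjoint events $D_1,D_2,\dots$ in $\Omega_i$ such that, for every $(s_i,t_i)\in R_i^\omega$, the set
\[
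\{(a,b):f_a\succsim_{t_i}f_b\}
\]
has inner measure zero and contains no non-meager set with the Baire property. In particular, $\succsim_{t_i}$ is not both complete and measurable.
\end{theorem}

In the next lemma, juxtaposition denotes concatenation of binary sequences.

\begin{lemma}\label{L3}
Let $\succsim$ be a preorder on $\{0,1\}^{\N}$ such that $u1c\succ v0c$ for all finite words $u,v$ of equal length and all $c\in\{0,1\}^{\N}$. Then every measurable subset of its graph is null, and every subset with the Baire property is meager.
\end{lemma}

\begin{pf}{Proof}
Let $P$ be a measurable subset of the graph with positive measure. Write $[u]$ for the set of sequences that begin with $u$. By the martingale convergence theorem, $P$ fills more than $7/8$ of some square $[u]\times[v]$ with $u,v$ of equal length. Then $Z:=\{(c,d):(u0c,v1d)\in P\}$ has measure greater than $1/2$. So $Z$ contains both $(c,d)$ and $(d,c)$ for some $c,d$. This gives the cycle
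\[
u0c\succsim v1d\succ u0d\succsim v1c\succ u0c,
\]
which is impossible. If instead $P$ is non-meager with the Baire property, it is comeager in some such square. Then $Z$ is comeager, and the same cycle arises.
\end{pf}

\begin{pf}{Proof of Theorem \ref{T2}}
Let $C_i^m$ be the closure of $R_i^m$. These sets are non-empty by Lemma \ref{L1}. Say that $i$ \emph{drops at} $m$ if $R_i^m\not\subseteq C_i^{m+1}$.

\emph{Step 1: some player drops at $0$.} By nontriviality, there are $i$, $s_i$, $s_i'$ and a full-support $\lambda\in\M(S_{-i})$ with $\pi_i(s_i',\lambda)>\pi_i(s_i,\lambda)$. By richness, a spread of $\lambda$ over $\Omega_i$ represents a type $t_i$. Strategies are continuous acts, and $s_i'\succsim_{t_i}s_i+\varepsilon$ for small $\varepsilon>0$. By continuity, $s_i$ is not optimal for any type near $t_i$. Hence $(s_i,t_i)\notin C_i^1$.

\emph{Step 2: if $j$ drops at $m$, then every $i\neq j$ drops at $m+1$.} Choose $y\in R_{-i}^m\setminus C_{-i}^{m+1}$, and take $(s_i,t_i)\in R_i^{m+1}$ as in Lemma \ref{L1}(b). Let $f$ be the distance from $C_{-i}^{m+1}$ in a compatible metric bounded by $1$. Since $f(y)>0$, there is $c\in(0,1/2)$ with $f\succ_{t_i}2c$. By continuity, all types near $t_i$ strictly prefer $f$ to $c$. By Proposition \ref{P1}.2 and (A1), none of them assumes $R_{-i}^{m+1}$. Hence $(s_i,t_i)\notin C_i^{m+2}$.

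\emph{Step 3: the bets.} By Steps 1 and 2, every player drops infinitely often. So, for a given $i$, there are $m_1<m_2<\cdots$ with $R_{-i}^{m_k}\not\subseteq C_{-i}^{m_k+1}$. Put
\[
D_k:=C_{-i}^{m_k}\setminus C_{-i}^{m_k+1}.
\]
These events are pairwise disjoint. The set $D_k\cap R_{-i}^{m_k}=R_{-i}^{m_k}\setminus C_{-i}^{m_k+1}$ is a part of $R_{-i}^{m_k}$, while $D_1,\dots,D_{k-1}$ do not meet $R_{-i}^{m_k}$. Thus, if $u,v$ have length $k-1$, then $f_{u1c}-f_{v0c}=\one_{D_k}$ on $R_{-i}^{m_k}$. So $f_{u1c}$ dominates $f_{v0c}$ on that set.

If $(s_i,t_i)\in R_i^\omega$, then (A1) gives $f_{u1c}\succ_{t_i}f_{v0c}$, and Lemma \ref{L3} applies. Finally, the graph of a complete relation and its transpose cover the square. If the graph were measurable, it would have measure at least $1/2$.
\end{pf}

\subsection{IA in a compact, continuous structure}

We next keep continuity, and drop either completeness or measurability of preferences. In the structures below, every type has an ordinary primary belief $\beta_i^0(t_i)$.

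\begin{theorem}\label{T3}
There is a $\Q_+$-indexed type structure whose type spaces are compact and metrizable and whose belief maps are homeomorphisms. Fix any such structure. It is rich and continuous, and:
\begin{description}
\item[(i)] For every game and every notion of assumption, $\Proj_{S_i}R_i^\alpha=S_i^\alpha$ for all $i$ and $\alpha\leq\omega$.
\item[(ii)] The preferences of all types can be extended to complete preorders that satisfy the independence axiom, so that the structure stays rich and continuous and, for every game, $\Proj_{S_i}R_i^\alpha=S_i^\alpha$ for all $i$ and $\alpha\leq\omega$.
\end{description}
\end{theorem}

\begin{pf}{Proof}
Let each $T_i$ be the Hilbert cube. The set $\M(\Omega_i)^{\Q_+}$ is compact, convex and infinite-dimensional. It embeds affinely in $\ell^2$ through the suitably scaled integrals of a countable dense family of continuous functions. By Keller's theorem (Kechris 1995, Theorem 9.19), such a set is homeomorphic to the Hilbert cube. This proves existence. Richness and continuity were noted in Section \ref{S3}.

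\textbf{Part (i)}: By Lemma \ref{L1}, it suffices to show that $S_i^\infty\subseteq\Proj_{S_i}R_i^\omega$. For $s_i\in S_i^\infty$ and finite $k$, fix a spread $\nu^k_{s_i}$ of $\lambda^k_{s_i}$ over $\Lambda_i^k$. Whenever $R_{-i}^\omega$ meets the cylinder of $s_{-i}$, fix a discrete measure $\eta_{s_{-i}}$ whose carrier is a dense subset of the intersection. By Lemma \ref{L1}, this happens only if $s_{-i}\in S_{-i}^\infty$.

Let $K:=\prod_jT_j^{S_j^\infty}$. A point $\tau\in K$ assigns a type $\tau(s_j)$ to each $s_j\in S_j^\infty$. For $s_{-i}\in S_{-i}^\infty$, start from the point mass at $(s_j,\tau(s_j))_{j\neq i}$. Let $\rho(s_{-i},\tau)$ be its average with $\eta_{s_{-i}}$ if the latter is defined, and the point mass itself otherwise. Put
\[
\kappa_{s_i}(\tau):=\sum_{s_{-i}\in S_{-i}^\infty}\lambda^M_{s_i}(s_{-i})\,\rho(s_{-i},\tau),\qquad
\bar\mu_{s_i}(\tau):=\bigl(\kappa_{s_i}(\tau),\dots,\nu^2_{s_i},\nu^1_{s_i},\nu^0_{s_i}\bigr).
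\]
Re-index this LPS by $\Q_+$ in a fixed way. The map $\tau\mapsto\bigl(\beta_i^{-1}(\bar\mu_{s_i}(\tau))\bigr)_{i,s_i}$ is a continuous self-map of $K$. Through the belief maps, $K$ is homeomorphic to a compact convex subset of a locally convex space. By the Schauder--Tychonoff theorem, there is a fixed point $\tau$.

Each $s_i\in S_i^\infty$ is optimal for $\tau(s_i)$. We show by induction that all the pairs $(s_i,\tau(s_i))$ lie in $R_i^m$. This is trivial for $m=0$. If it holds for $m$, the carrier of $\kappa_{s_i}(\tau)$ lies in $R_{-i}^m$. So do the carriers of $\nu_{s_i}^k$ for $k\geq m$. Together, these carriers are dense in
\[
R_{-i}^m=R_{-i}^\omega\cup\bigcup_{k\geq m}\Lambda_i^k.
\]
The remaining carriers do not meet $R_{-i}^m$. So $\bar\mu_{s_i}(\tau)$ separates $R_{-i}^m$, and (A2) completes the induction.

\textbf{Part (ii)}: Fix non-empty finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $\Q_+$, and a non-principal ultrafilter $\mathcal{F}$ on $\N$. Let $f\succsim'_{t_i}g$ if
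\[
\{n:\ f\text{ is weakly preferred to }g\text{ under }(\beta_i^q(t_i))_{q\in F_n}\}\in\mathcal{F}.
\]
Completeness, transitivity and independence hold for each $n$, so they hold for $\succsim'_{t_i}$. Indifferences of $\succsim_{t_i}$ are preserved. A strict preference witnessed by an index $p$ holds whenever $p\in F_n$, so it is preserved too.

Types represented by finite LPS's therefore keep their preferences, which gives richness. A strict inequality under $\beta_i^0(t_i)$ still gives strict preference, which yields continuity as before. Finally, optimality of a strategy, and assumption of a given set in the sense of Definition \ref{DA}, both pass from $\succsim_{t_i}$ to $\succsim'_{t_i}$. So the proof of Part (i) applies to the sets $R_i^m$ of the new structure.
\end{pf}

\begin{corollary}
Consider the statement that, for some nontrivial game, RCAR is non-empty in some rich, continuous type structure with complete preferences. It is provable in ZFC. If ZF is consistent, it is not provable in ZF with the axiom of dependent choice.
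\end{corollary}

\begin{pf}{Proof}
The first claim is Theorem \ref{T3}(ii). The proofs of Lemmas \ref{L1} and \ref{L3} and of Theorem \ref{T2} use only dependent choice. By Shelah (1984), if ZF is consistent, then so is ZF with dependent choice and the statement that all sets of reals have the Baire property. In that theory, the graph of a complete relation on $\{0,1\}^{\N}$ is a non-meager set with the Baire property. Theorem \ref{T2} then refutes the statement.
\end{pf}

\subsection{One structure of finite LPS's for all games}

It remains to drop continuity. A finite-length structure $(T_i^*,\beta_i^*)_{i\in I}$ is \textbf{terminal} if, for every finite-length structure $(T_i,\beta_i)_{i\in I}$, there are measurable maps $\varphi_i:T_i\to T_i^*$ such that $\beta_i^*(\varphi_i(t_i))$ is the componentwise image of $\beta_i(t_i)$ under $(\mathrm{Id},\varphi_{-i})$. The canonical structure of lexicographic hierarchies is terminal and belief-complete (see Catonini and De Vito 2023, Section 5.1).

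\begin{theorem}\label{T4}
\begin{description}
\item[(i)] Fix a terminal, belief-complete, finite-length structure. Its type spaces admit compact metrizable topologies, generating the given $\sigma$-fields, with the following property. For every game and every notion of assumption, $\Proj_{S_i}R_i^\alpha=S_i^\alpha$ for all $i$ and $\alpha\leq\omega$.
\item[(ii)] The same property holds in some finite-length structure with compact metrizable type spaces, in which the range of each belief map is exactly the set of LCPS's.
\end{description}
\end{theorem}

The structure in Part (ii) is a complete type structure in BFK's original sense. The proof is in Appendix B. For each game, we build countable families of types that justify its iteratively admissible strategies. There is a continuum of such families, and we choose a single topology in which all of them are dense.

\section{Discussion}\label{S6}

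\subsection{What the impossibility rests on}

For rich structures and nontrivial games, the results can be summarized as follows.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Continuous & Complete & Measurable & RCAR\\
structure & preferences & preferences & \\ \hline
yes & yes & yes & always empty (Theorem \ref{T2})\\
yes & no & yes & can yield IA (Theorem \ref{T3}(i))\\
yes & yes & no & can yield IA (Theorem \ref{T3}(ii))\\
no & yes & yes & can yield IA (Theorem \ref{T4})\\ \hline
\end{tabular}
\end{center}

Cautious belief belongs in the last row, since it amounts to giving types the trivial topology. Theorem \ref{T2} thus supports that approach. An analyst who wants complete, measurable preferences cannot keep full caution in a rich, continuous structure by adding types from another decision theory. The topology in Theorem \ref{T4} is artificial for the same reason: it cannot track the players' beliefs continuously.

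The incompleteness in the second row need not affect choice in the game. In the proofs of Theorems \ref{T1}(i) and \ref{T3}(i), the types that justify $s_i\in S_i^\infty$ rank all acts that depend only on $s_{-i}$ by the finite LPS $(\lambda^M_{s_i},\dots,\lambda^0_{s_i})$. In particular, they rank all their mixed strategies.

\subsection{Comparison of notions of assumption}

Theorems \ref{T1}(iii), \ref{T2}, \ref{T3}(i) and \ref{T4} hold for every notion of assumption, including BFK's. The remaining statements use Definition \ref{DA}. For BFK's notion we have shown that RCAR is possible in every belief-complete $\Q$-indexed structure and that it implies IA. We do not claim that it yields every iteratively admissible strategy in each such structure. It does so in the structures of Theorems \ref{T3} and \ref{T4}.

\subsection{Further comments on the related literature}

The use of dominance to define belief goes back to the full belief of Asheim and Dufwenberg (2003). Ziegler and Zuazo-Garin (2020) take incomplete preferences as a primitive and use them to model caution. In Theorem \ref{T2}, incompleteness is a conclusion. Barelli and Galanis (2013), Halpern and Pass (2019) and Tohm\'e et al.\ (2012) study IA using, respectively, tie-breaking sets, a modal language and forcing. Zoble (2026) applies the theory of inductive definitions to rationalizability in infinite games. Finally, Zame (2007) and Lauwers (2010) show that complete and equitable rankings of utility streams are non-constructive. Theorem \ref{T2} shows that a similar obstacle arises from strategic reasoning in finite games.

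\section*{Appendix A. Preference basis}

\begin{pf}{Proof of Proposition \ref{P1}}
\textbf{Part 1}: Every part of $F$ contains a part of $E$. So dominance on $F$ implies dominance on $E$.

\textbf{Part 2}: The constant $c$ dominates $f$ on $E$. For the second claim, let $f$ be the bet on the atom, and take $c$ smaller than its mass.

\textbf{Part 3}: Condition (\ref{crit}) says that $\frac1n\one_{U\cap E}\succ^{\bar\mu}\one_{\Omega_i\setminus E}$. The first act dominates the second on $E$, so the condition is necessary. Conversely, let $f$ dominate $g$ on $E$. Then $f-g\geq\frac1n\one_{U\cap E}-\one_{\Omega_i\setminus E}$ everywhere, for some $n$ and some basic $U$ that meets $E$. So (\ref{crit}) gives $f\succ^{\bar\mu}g$.
\end{pf}

BFK's definition applies to a type represented by an LPS and to a non-empty event $E$. Write $f\succ_Ag$ for $f\one_A\succ g\one_A$. There are two axioms. \emph{Nontriviality} requires that, for each part $A$ of $E$, there are acts with $f\succ_Ag$. \emph{Strict Determination} requires that $f\succ_Eg$ imply $f\succ g$. Outside this domain, we let the notion hold exactly when (A2) requires it. This convention plays no role in finite-length structures with Polish type spaces, where the sets $R_i^m$ are events (BFK; Dekel et al.\ 2016).

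\begin{pf}{Proof of Proposition \ref{P2}}
Let $\bar\mu$ separate $E$ with initial segment $J$, and let $f$ dominate $g$ on $E$. By (i), $\int(f-g)\,d\mu^q\geq0$ for all $q\in J$. By (i) and (iii), the inequality is strict for some $q\in J$. Hence $f\succ^{\bar\mu}g$. So Definition \ref{DA} satisfies (A2), and it satisfies (A1) trivially.

Suppose also that $E$ is an event. Each part of $E$ has positive probability under some $\mu^q$, which gives Nontriviality. The integrals of $(f-g)\one_E$ vanish outside $J$ and equal those of $f-g$ on $J$. This gives Strict Determination. So BFK's notion satisfies (A2).

Finally, suppose that BFK's axioms hold for $E$ and that $f$ dominates $g$ on $E$. By Nontriviality, the part on which $f\geq g+\varepsilon$ has positive probability under some $\mu^q$. The integrals of $(f-g)\one_E$ are therefore non-negative and not all zero. So $f\succ_Eg$, and hence $f\succ g$. This is (A1).
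\end{pf}

\section*{Appendix B. Proofs for Section \ref{S5}}

\begin{pf}{Proof of Lemma \ref{L1}}
The last claim in (a) follows from the first, since $\prod_{j\neq i}(R_j^m\setminus R_j^{m+1})\subseteq\Lambda_i^m\subseteq R_{-i}^m$. For $m=0$, (a) holds because richness provides a type that is not cautious. Suppose that (a) holds for all players up to $m$. We prove (b) for $m$ and (a) for $m+1$.

Fix $s_i\in S_i^{m+1}$ and $y\in R_{-i}^m$. Let $\nu^m$ be a spread of $\lambda^m_{s_i}$ over $R_{-i}^m$ with an atom at $y$. For $k<m$, let $\nu^k$ be a spread of $\lambda^k_{s_i}$ over $\Lambda_i^k$. The carriers are disjoint and have dense union, so $(\nu^m,\dots,\nu^0)$ represents a type $t_i$. This LPS separates $R_{-i}^k$ for each $k\leq m$, and $s_i$ is optimal for $t_i$. By (A2), $(s_i,t_i)\in R_i^{m+1}$. This proves (b).

If we choose $y\in\Lambda_i^m$, then $t_i$ does not assume $R_{-i}^{m+1}$, by Proposition \ref{P1}.2 and (A1). Hence $S_i^{m+1}\subseteq\Proj_{S_i}(R_i^{m+1}\setminus R_i^{m+2})$.

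Conversely, let $(s_i,t_i)\in R_i^{m+1}$. Then $s_i\in S_i^m$. Suppose that $s_i\notin S_i^{m+1}$. Since $\Proj_{S_{-i}}R_{-i}^m=S_{-i}^m$ and cylinders are open, some mixed strategy dominates $s_i$ on $R_{-i}^m$. By (A1), $t_i$ strictly prefers it to $s_i$. This contradicts optimality.
\end{pf}

\begin{pf}{Proof of Lemma \ref{L2}}
Let $X$ be the disjoint union of the spaces $X_i$. We identify a set $E\subseteq X$ with the profile $(E_i)_{i\in I}$, and write $E_{-i}=\prod_{j\neq i}E_j$. Optimality under an LPS needs to be checked only against pure strategies, so it is a measurable condition. By Proposition \ref{P1}.3 and induction, $R^\alpha$ is an event for every countable $\alpha$.

\emph{Step 1: assumption eventually becomes monotone.} For each basic open subset of $X$ that is disjoint from some $R^\alpha$, choose such an $\alpha$. Let $\alpha_0\geq\omega$ be a countable upper bound of these ordinals. For $\alpha\geq\alpha_0$, all the sets $R^\alpha$ have the same closure $C$.

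For an event $E\subseteq X$, let $\Gamma(E)$ consist of the pairs $(s_i,t_i)\in R_i^{\alpha_0}$, for $i\in I$, such that
\[
\bigl(\beta_i^q(t_i)(U\cap E_{-i})-n\,\beta_i^q(t_i)(\Omega_i\setminus E_{-i})\bigr)_{q\in\Q}>_{\Q}0
\]
for every $n\geq1$ and every basic $U$ that meets $C_{-i}$. Then $\Gamma(E)$ is an event, and $\Gamma$ is monotone. If $E$ has closure $C$, Proposition \ref{P1}.3 says that $\Gamma(E)$ consists of the pairs in $R^{\alpha_0}$ that assume $E_{-i}$. Therefore
\[
R^{\alpha+1}=R^\alpha\cap\Gamma(R^\alpha)\qquad\text{for }\alpha\geq\alpha_0.
\]
Call an event $W$ \emph{stable} if $W\subseteq\Gamma(W)$. Countable unions of stable events are stable. By induction on $\alpha\geq\alpha_0$, every stable event is contained in $R^*$. Steps 2--4 prove the following claim.
\begin{quote}
If an event $B\subseteq X$ meets $R^\alpha$ for every countable $\alpha$, then $B$ meets a stable event.
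\end{quote}

\emph{Step 2: reduction to one measure.} Define a Markov kernel $P$ on $X$ as follows. From $(s_i,t_i)$, draw $q\in\Q$ and $j\neq i$ according to fixed full-support distributions. Then draw a point of $X_j$ from the marginal of $\beta_i^q(t_i)$. By construction,
\[
P(y,E\triangle E')=0\quad\Longrightarrow\quad\bigl[\,y\in\Gamma(E)\iff y\in\Gamma(E')\,\bigr].\tag{B.1}
\]
Put $m_x:=\sum_{k\geq0}2^{-k-1}P^k(x,\cdot)$. This measure has an atom at $x$, and $m_xP\leq2m_x$. So, if $m_x(E\triangle E')=0$, the premise of (B.1) holds for $m_x$-almost every $y$. It follows that $m_x(\Gamma(E)\triangle\Gamma(E'))=0$.

Let $V_1,V_2,\dots$ enumerate a countable algebra that generates the events of $X$. For $c\in\N^{\N}$, put $E^c:=\liminf_kV_{c(k)}$. Given $x$, every event $E$ equals some $E^c$ up to an $m_x$-null set. Indeed, choose $c$ with $m_x(E\triangle V_{c(k)})<2^{-k}$ and apply the Borel--Cantelli lemma.

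The relation $y\in E^c$ is jointly measurable in $(y,c)$. Integrating a bounded, jointly measurable function against a kernel preserves joint measurability. Hence the relation $y\in\Gamma(E^c)$ and the function $(x,c,c')\mapsto m_x(E^c\setminus\Gamma(E^{c'}))$ are measurable.

\emph{Step 3: boundedness.} Let $\mathcal{A}$ be the set of strict linear orders $\lhd$ on $\N$ for which there exist $x\in B$ and $c_1,c_2,\ldots\in\N^{\N}$ such that
\[
x\in E^{c_l}\ \text{ for all }l,\qquad m_x\bigl(E^{c_l}\setminus\Gamma(E^{c_k})\bigr)=0\ \text{ whenever }k\lhd l.\tag{B.2}
\]
By Step 2, $\mathcal{A}$ is the projection of a Borel set. So it is analytic.

The set $\mathcal{A}$ contains every well-order. To see this, let $\lhd$ have order type $\theta$, and let $|l|$ be the position of $l$. Choose $x\in B\cap R^{\alpha_0+\theta}$, and choose $c_l$ so that $E^{c_l}=R^{\alpha_0+|l|}$ up to an $m_x$-null set. The first condition in (B.2) holds because $x$ is an atom of $m_x$. The second follows from Steps 1 and 2.

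The set of well-orders on $\N$ is not analytic (Kechris 1995, Theorem 27.12 and Section 32.B). Hence $\mathcal{A}$ contains an order with an infinite descending sequence $l_1\rhd l_2\rhd\cdots$. Take $x$ and $(c_l)$ as in (B.2) for this order, and put $E:=\bigcup_rE^{c_{l_r}}$. Then $x\in E$. Up to $m_x$-null sets,
\[
E^{c_{l_r}}\subseteq\Gamma(E^{c_{l_{r+1}}})\subseteq\Gamma(E)\qquad\text{for each }r.
\]
So $N:=E\setminus\Gamma(E)$ is $m_x$-null.

\emph{Step 4: removing the null set.} Let $Y:=\{y:m_y(N)=0\}$. This event contains $x$. It is disjoint from $N$, since $m_y$ has an atom at $y$. For $y\in Y$,
\[
\int m_z(N)\,P(y,dz)\leq2m_y(N)=0,
\]
so $P(y,Y)=1$. Put $W:=E\cap Y$. If $y\in W$, then $y\in\Gamma(E)$ and $P(y,E\triangle W)=0$. By (B.1), $y\in\Gamma(W)$. Thus $W$ is stable and contains $x\in B$, which proves the claim.

\emph{Step 5: conclusion.} Apply the claim to each basic open set that meets $C$, and let $W^\circ$ be the union of the resulting stable events. Then $W^\circ\subseteq R^*\subseteq R^{\alpha_0}$, and $W^\circ$ has closure $C$. This proves density.

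Now let $x=(s_i,t_i)\in R_i^*$. The claim with $B=\{x\}$ gives a stable event containing $x$. Its union $W$ with $W^\circ$ is stable and has closure $C$. So $t_i$ assumes $W_{-i}$, which is a dense subset of $R_{-i}^*$. By Proposition \ref{P1}.1, $t_i$ assumes $R_{-i}^*$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{T4}}
\emph{Step 1: an auxiliary structure.} A \emph{scheme} $\theta$ consists of non-empty sets
\[
S_i=Q_i^0\supseteq Q_i^1\supseteq\cdots\supseteq Q_i^M=Q_i^{M+1}\qquad(i\in I)
\]
and of probability measures $\lambda^l_{s_i}$ with support $Q_{-i}^l$, for $0\leq l\leq M$ and $s_i\in Q_i^{l+1}$. The schemes form an uncountable standard Borel space, namely a finite disjoint union of Borel subsets of Euclidean spaces. By Remark \ref{R1}, every game gives a scheme with $Q_i^l=S_i^l$.

Let $H_i$ be the standard Borel space that consists of:
\begin{itemize}
\item \emph{dummy} types $z_{i,n}$, for $n\geq1$;
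\item types $(\theta,k,s_i,n)$, where $\theta$ is a scheme, $1\leq k\leq M$, $s_i\in Q_i^k$ and $n\geq1$.
\end{itemize}
A \emph{row} is a set of types obtained by varying $n$ alone. Fix a Borel injection $a_i:H_i\to(0,1)$. Given $\theta$, define
\[
Z_i^0:=S_i\times\{z_{i,n}:n\geq1\},\qquad Z_i^k:=\{(s_i,(\theta,k,s_i,n)):s_i\in Q_i^k,\ n\geq1\}\quad(1\leq k\leq M).
\]
A point of $Z_{-i}^l$ is specified by a profile in $Q_{-i}^l$ and an integer $n_j$ for each $j\neq i$. For $t=(\theta,k,s_i,n)$, let $\nu_t^l$ draw the profile from $\lambda^l_{s_i}$ and, independently, draw each $n_j$ with probability $a_i(t)(1-a_i(t))^{n_j-1}$. The carrier of $\nu_t^l$ is $Z_{-i}^l$. Set
\[
\beta_i(t):=\begin{cases}(\nu_t^{k-1},\dots,\nu_t^0)&\text{if }k<M,\\(\nu_t^M,\nu_t^{M-1},\dots,\nu_t^0)&\text{if }k=M.\end{cases}
\]
For the dummies, fix distinct $s_{-i}',s_{-i}''\in S_{-i}$. Let $\beta_i(z_{i,n})$ be the single measure under which each co-player $j$ has type $z_{j,1}$, and the strategies are $s_{-i}'$ with probability $a_i(z_{i,n})$ and $s_{-i}''$ otherwise. These belief maps are measurable, and their values are LCPS's.

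\emph{Step 2: dense rows suffice.} Suppose that a rich, finite-length structure with Polish type spaces contains the types $H_i$ with these beliefs, and that every row is dense in $T_i$. Fix a game, its scheme $\theta$, and a notion of assumption. Then $Z_{-i}^l$ is dense in $S_{-i}^l\times T_{-i}$. We claim that, for all $i$, all finite $m$ and $0\leq k\leq M$,
\[
Z_i^k\subseteq R_i^m\ \text{ if }k\geq\min\{m,M\},\qquad Z_i^k\cap R_i^m=\emptyset\ \text{ otherwise.}\tag{B.3}
\]
This is trivial for $m=0$. Suppose that it holds for $m$, and put $r:=\min\{m,M\}$.

Let $(s_i,t)\in Z_i^k$ with $k\geq\min\{m+1,M\}$. Then $(s_i,t)\in R_i^m$, the strategy $s_i$ is optimal for $t$, and $\nu_t^r$ occurs in $\beta_i(t)$. The carriers $Z_{-i}^l$ lie in $R_{-i}^m$ for $l\geq r$ and do not meet it for $l<r$. By Lemma \ref{L1}, $R_{-i}^m\subseteq S_{-i}^r\times T_{-i}$, so $Z_{-i}^r$ is dense in $R_{-i}^m$. Thus $\beta_i(t)$ separates $R_{-i}^m$, and $(s_i,t)\in R_i^{m+1}$.

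Now let $k<\min\{m+1,M\}$. The only case not covered by the induction hypothesis is $k=m<M$. If $m=0$, the type is a dummy. It is not cautious, because the complement of its two-point carrier is non-empty, open and null. If $m\geq1$, its first measure has carrier $Z_{-i}^{m-1}$, which does not meet $R_{-i}^m$. By Proposition \ref{P1}.2 and (A1), the type does not assume $R_{-i}^m$. This proves (B.3).

In particular, $Z_i^M\subseteq R_i^\omega$, so $S_i^\infty\subseteq\Proj_{S_i}R_i^\omega$. Lemma \ref{L1} gives the rest of the desired property.

\emph{Step 3: making all rows dense.} Let $w_1,w_2,\dots$ enumerate the finite sequences of rationals in $[0,1]$. For $t\in H_i$ with index $n$, put
\[
e_i(t):=(w_n,a_i(t),a_i(t),\dots)\in[0,1]^{\N}.
\]
This map is Borel. It is injective, because the limit of the sequence determines $t$. The image of every row is dense, and the complement of $e_i(H_i)$ is uncountable.

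We use two standard facts (Kechris 1995, Corollary 15.2 and Theorem 15.6). A Borel injection between standard Borel spaces is an isomorphism onto a Borel set. Any two uncountable standard Borel spaces are isomorphic.

\textbf{Part (i)}: Terminality gives maps $\varphi_i:H_i\to T_i^*$. They are injective on dummies, because marginals on $S_{-i}$ are preserved. Let $t\in H_i$ be any other type, and fix $j\neq i$. The last measure of $\beta_i^*(\varphi_i(t))$ has infinitely many atoms, which distinguishes $\varphi_i(t)$ from the image of a dummy. That measure gives probability $a_i(t)$ to the event that $j$ has type $\varphi_j(z_{j,1})$, and this number determines $t$. So $\varphi_i$ is injective.

By belief-completeness, $T_i^*$ contains uncountably many types whose LPS is a single point mass, and none of them lies in $\varphi_i(H_i)$. Hence $e_i\circ\varphi_i^{-1}$ extends to a Borel isomorphism from $T_i^*$ onto $[0,1]^{\N}$. Pull back the topology of the cube. The structure is still belief-complete, hence rich, and Step 2 applies.

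\textbf{Part (ii)}: Let $T_i:=[0,1]^{\N}$, and transport the beliefs of Step 1 to $e_i(H_i)$. The LCPS's on $\Omega_i$ form an uncountable Borel set. Indeed, $\mu$ and $\nu$ are mutually singular if and only if $\sup_V|\mu(V)-\nu(V)|=1$, where $V$ ranges over a countable generating algebra. On $T_i\setminus e_i(H_i)$, let $\beta_i$ be a Borel isomorphism onto this set. The resulting structure is rich, and Step 2 applies.
\end{pf}

\end{document}
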